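\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\begin{document}

\title{\textbf{\Large Stability of the absolutely continuous spectrum\\
in bent and twisted waveguides}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Dirichlet Laplacian in a strip about an infinite curve on a
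surface. Its absolutely continuous part is shown to be unitarily equivalent
to the Laplacian in the straight strip if the geodesic and Gauss curvatures
belong to $L^2$. Below the second threshold, the geodesic curvature need only
belong to $L^4$. All three exponents are optimal. In particular, there is a
smooth planar waveguide whose absolutely continuous spectrum ends exactly at
the second threshold. The method applies to periodic waveguides of any
dimension: their absolutely continuous spectrum and its multiplicity survive
every decaying perturbation of the coefficients which has square-summable
variation.
\end{abstract}

\section{Introduction}

How the shape of a wire affects a quantum particle moving in it is a basic
question of spectral geometry. The standard model is the Dirichlet Laplacian
in a tubular neighbourhood of an infinite curve, and the bottom of its
spectrum is well understood. Bending is attractive and creates bound states
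\cite{ES,GJ,DE}. Twisting is repulsive. For strips on ruled surfaces this was
shown by Krej\v{c}i\v{r}\'{\i}k \cite{K}, who proved a Hardy inequality and
deduced that a twisted, mildly bent and asymptotically straight strip has the
same spectrum as the straight one. Related results for tubes and for other
surfaces are found in \cite{EKK,KK}, and \cite{survey} is a recent survey.

Stability of the spectrum as a set says little about transport, however.
Current is carried by the absolutely continuous spectrum, whose multiplicity
counts the open channels. This part of the spectrum has been studied by
Mourre's method and scattering theory, in \cite{KT} for bent tubes and in
\cite{BKR} for perturbations of a constant twist. These works also exclude
singular continuous spectrum, but they need decay of derivatives of the
curvatures. For instance, \cite{KT} requires the first derivative to decay
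faster than the inverse of the arc-length.

In this paper we find the optimal integrability conditions under which a strip
keeps its conducting channels. As in \cite{K}, no derivatives of the
curvatures are involved. All channels survive if the geodesic curvature $k$
and the Gauss curvature $K$ are square-integrable. In the single-mode regime
it is enough that $k\in L^4$ and $K\in L^2$. None of these exponents can be
increased. The difference between the two conditions on $k$ produces a
spectral transition of purely geometric origin: a planar wire can conduct at
almost every energy between the first two thresholds and have purely singular
spectrum above them. We also obtain a twisted strip which satisfies the Hardy
inequality of \cite{K} and has the spectrum of the straight strip, but has no
absolutely continuous spectrum at all. In the opposite direction, every planar
strip with finitely many bound states keeps all its channels.

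The closest earlier results belong to the theory of slowly decaying
potentials. Deift and Killip \cite{DK} proved that square-integrable
potentials preserve the absolutely continuous spectrum in one dimension.
Killip \cite{Killip} extended this to periodic backgrounds, and Molchanov and
Vainberg \cite{MV} to matrix potentials, multiplicity included. For potentials
coupling infinitely many channels, see \cite{LNS,DenKis}. Last's conjecture,
that for decaying perturbations of scalar Jacobi matrices square-summable
variation suffices, was proved by Denisov \cite{Den} and, for periodic
backgrounds, by Kaluzhny and Shamis \cite{KS}. On the other hand, a
counterexample to Simon's multi-dimensional $L^2$ conjecture has recently been
announced \cite{BY}.

A deformation of a waveguide differs from these situations in that it changes
the principal part of the operator and couples infinitely many modes. We prove
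the analogue of Last's conjecture in this setting, with multiplicities, for
arbitrary periodic waveguides with bounded measurable coefficients. To our
knowledge this is new even for the straight planar strip. We borrow two ideas
from \cite{Killip,Den,KS}: harmonic measure replaces a trace formula, and
transfer matrices are diagonalized step by step. A waveguide has no bounded
transfer operator, so we construct finite transfer matrices on the space of
slowly growing solutions. This is a linear form of the centre manifold
reduction of \cite{Kirch}, carried out in the weighted spaces of \cite{NP}.

Section~\ref{Sec.Pre} introduces the strips and a class of almost local
operators. The general stability results, Theorems~\ref{Thm.periodic}
and~\ref{Thm.abstract}, are proved in Section~\ref{Sec.periodic}. They are
applied to strips in Section~\ref{Sec.conducting}, see
Theorem~\ref{Thm.strip} and Corollary~\ref{Cor.bound}. The examples showing
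optimality form Theorem~\ref{Thm.sharp} of Section~\ref{Sec.insulating}.

\section{Preliminaries}\label{Sec.Pre}

Let $a>0$ and $\Omega_0:=\R\times(-a,a)$. Given bounded measurable real
functions $k$ on $\R$ and $K$ on $\Omega_0$, let $h$ solve the Jacobi equation
\begin{equation}\label{Jacobi}
 \partial_t^2h+Kh=0,\qquad h(s,0)=1,\qquad \partial_th(s,0)=-k(s).
\end{equation}
We always assume $\inf h>0$. The \emph{strip} is the Riemannian manifold
$\Omega:=(\Omega_0,h^2ds^2+dt^2)$. It describes, in Fermi coordinates, the
$a$-neighbourhood of a curve of geodesic curvature $k$ on a surface of Gauss
curvature $K$. The \emph{ruled strips} of \cite{K} are given by
\begin{equation}\label{ruled}
 h=\sqrt{(1-tk)^2+t^2\sigma^2},\qquad K=-\sigma^2h^{-4},\qquad
 a\|k\|_\infty<1,
\end{equation}
where the bounded function $\sigma(s)$ is the rate of twisting. Such a strip
is \emph{planar} if $\sigma=0$ and \emph{geodesic} if $k=0$.

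The Dirichlet Laplacian $-\Delta_D^\Omega$ acts in $L^2(\Omega_0,h\,ds\,dt)$
and has the form
$$
 Q[\psi]:=\int_{\Omega_0}\big(h^{-1}|\partial_s\psi|^2
 +h|\partial_t\psi|^2\big),\qquad \psi\in W_0^{1,2}(\Omega_0).
$$
Let $E_j:=(j\pi/2a)^2$ and $\chi_j$ be the Dirichlet eigenvalues and real
normalized eigenfunctions of $(-a,a)$. The flat Laplacian
$-\Delta_D^{\Omega_0}$ is absolutely continuous, with spectrum $[E_1,\infty)$
and multiplicity $2N$ on $(E_N,E_{N+1})$.

For self-adjoint operators we write \emph{$H\sim H'$ on $I$} if their
absolutely continuous parts, restricted to the spectral subspaces of $I$, are
unitarily equivalent. We omit $I$ if $I=\R$. The relation means that the
multiplicity functions of these parts agree almost everywhere in $I$. Recall
that, for any total sequence $(f_i)$, the multiplicity at almost every $x$ is
the supremum over $n$ of the ranks of the matrices
\begin{equation}\label{rank}
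 \lim_{y\downarrow0}\big(\langle f_i,\im(H-x-iy)^{-1}f_j\rangle\big)_{i,j\le n}.
\end{equation}
Scalar products are linear in the second argument.

Let $\cK$ be a separable Hilbert space, $\cH:=\ell^2(\Z;\cK)$ and
$(S\psi)_n:=\psi_{n+1}$. For an operator $X$ in $\cH$ with blocks $X_{mn}$ and
for $\gamma>0$, put
$$
 |X|_m:=\sup_n e^{\gamma|m-n|}\|X_{mn}\|.
$$
We write $X\in\fL^p$ if this sequence belongs to $\ell^p(\Z)$ for some
$\gamma>0$, and $X\in\fL_0$ if for some $\gamma>0$ it is bounded and tends to
zero. The same notation is used for operators between spaces with different
fibres. Decreasing $\gamma$ and using the inequalities of Young and H\"older,
one sees that all these classes are stable under adjoints and under
multiplication by $\fL^\infty$, and that $\fL^4\fL^4\subset\fL^2$.

By a \emph{periodic waveguide} we mean an open set $\cO\subset\R^d$ which is
invariant under translation by $e_1=(1,0,\dots,0)$ and bounded in the other
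directions. With the cells $\cO_n:=\cO\cap\{n<x_1<n+1\}$, we identify
$L^2(\cO)$ with $\ell^2(\Z;L^2(\cO_0))$. The following is the Combes--Thomas
estimate.

\begin{Lemma}\label{Lem.CT}
Let $L=\nabla^*g\nabla+V$ have bounded coefficients and a coercive symmetric
form on $W_0^{1,2}(\cO)$. Then $L^{-1}$, $\nabla L^{-1}$ and
$\nabla L^{-1}\nabla^*$ belong to $\fL^\infty$, and the blocks of $L^{-1}$ are
compact.
\end{Lemma}
\begin{proof}
If $\varphi(x_1)$ is bounded and $|\dot\varphi|\le\gamma$, then
$e^{\varphi}Le^{-\varphi}-L$ has norm $O(\gamma)$ from $W_0^{1,2}$ to its
dual. For small $\gamma$ the operators $e^{\varphi}L^{-1}e^{-\varphi}$ are
therefore bounded in the opposite direction, uniformly in $\varphi$. This
gives the decay of the blocks. Compactness follows from Rellich's theorem.
\end{proof}

\section{Asymptotically periodic waveguides}\label{Sec.periodic}

Let $\mathbf c=(g,\rho,V)$ consist of a Hermitian matrix function $g$ and real
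functions $\rho,V$ on a periodic waveguide $\cO$. We assume that they are
bounded and measurable, and that $g$ and $\rho$ are uniformly positive. Denote
by $H(\mathbf c)$ the operator $\rho^{-1}(-\operatorname{div}g\nabla+V)$ in
$L^2(\cO,\rho\,dx)$ with form domain $W_0^{1,2}(\cO)$.

\begin{Theorem}\label{Thm.periodic}
Let $\mathbf c$ and $\mathbf c_0$ be two such triples, with
$\mathbf c_0(\cdot+e_1)=\mathbf c_0$. If
$$
 \lim_{|n|\to\infty}\|\mathbf c-\mathbf c_0\|_{L^\infty(\cO_n)}=0
 \qquad\mbox{and}\qquad
 \sum_n\|\mathbf c(\cdot+e_1)-\mathbf c\|_{L^\infty(\cO_n)}^2<\infty,
$$
then $H(\mathbf c)\sim H(\mathbf c_0)$.
\end{Theorem}

The theorem covers every perturbation of size $O(|x_1|^{-\alpha})$ with
$\alpha>1/2$, as well as slowly varying ones with arbitrarily slow decay. For
example, it applies to planar strips with $k\to0$ and $\dot k\in L^2$. Through
curvilinear coordinates it also applies to deformations of straight, helical
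or periodically twisted tubes of any bounded cross-section.

We deduce it from an abstract result, which can in addition exploit a
symmetry. If $A_0\in\fL^\infty$ commutes with $S$, its symbol is
$\hat A_0(\theta):=\sum_n(A_0)_{0n}e^{in\theta}$. If $R$ is a self-adjoint
unitary operator in $\cK$, acting componentwise in $\cH$, we call $u$
\emph{even} or \emph{odd} according as $Ru=u$ or $Ru=-u$. We put
$X_\ev:=(X+RXR)/2$ and $X_\od:=X-X_\ev$.

\begin{Theorem}\label{Thm.abstract}
Let $A_0\in\fL^\infty$ and $W\in\fL_0$ be self-adjoint with compact blocks,
and let $A_0$ commute with $S$ and $R$. Let $I\subset(0,\infty)$ be an open
interval such that all eigenvectors of $\hat A_0(\theta)$, $\theta\in\R$, with
eigenvalues in $I$ are even. If
\begin{equation}\label{hyp}
 SW_\ev S^{-1}-W_\ev\in\fL^2\qquad\mbox{and}\qquad W_\od\in\fL^4,
\end{equation}
then $A:=A_0+W\sim A_0$ on $I$.
\end{Theorem}

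For $R=1$ one can take $I=(0,\infty)$, and (\ref{hyp}) just says that
$[S,A]\in\fL^2$.

We begin with two reductions. Fix $\gamma$ such that the hypotheses hold with
$2\gamma$. Apart from finitely many pairs $(m,n)$, the numbers
$e^{\gamma|m-n|}\|W_{mn}\|$ are as small as we wish, and the remaining blocks
are compact. Hence
$$
 \tau:=\sup_m|W|_m
$$
can be made arbitrarily small by subtracting from $W$ a self-adjoint operator
of finite rank with finitely many non-zero blocks. This preserves the
hypotheses. By the Kato--Rosenblum theorem \cite[Chap.~X]{Kato} it does not
change the absolutely continuous part of $A$, up to unitary equivalence.

Next, the symbol is analytic for $|\im\theta|<\gamma$, compact, and
self-adjoint for real $\theta$. Near the real axis its non-zero eigenvalues
thus locally form analytic branches, with analytic eigenvectors which are
orthonormal for real $\theta$ \cite[Chap.~VII]{Kato}. Remove from $I$ the
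critical values of the branches and the values at isolated crossings of two
branches. This is a countable set. Fix a remaining point $\mu$. As $\theta$
runs over a period, the level $\mu$ is crossed finitely many times, say $N$
times upwards. It is then crossed $N$ times downwards, since the number of
eigenvalues above $\mu$ is periodic.

It suffices to show that the absolutely continuous part of $A$ has
multiplicity $2N$ almost everywhere near $\mu$, because this statement
includes the case $W=0$. If $N=0$, then $\mu\notin\spec A$ for small $\tau$.
So let $N\ge1$.

Inverting the branches, we get functions $\theta_j(z)$ and $u_j(z)$,
$1\le j\le2N$, analytic near $\mu$, with $\hat A_0(\theta_j)u_j=zu_j$. For
real $z$, the $\theta_j$ are real, and we arrange that
$$
 \theta_j'>0\ \ (j\le N),\qquad \theta_j'<0\ \ (j>N),\qquad
 \|u_j\|^2=|\theta_j'|.
$$
Two of the functions $e^{i\theta_j}$ either differ at $\mu$ or are identical.
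In the latter case the corresponding $u_j$ are orthogonal for real $z$. In
particular, the groups $\{e^{i\theta_j(\mu)}\}_{j\le N}$ and
$\{e^{i\theta_j(\mu)}\}_{j>N}$ are disjoint. Put
$$
 D(z):=\diag\big(e^{i\theta_j(z)}\big),\qquad J:=\diag(1_N,-1_N).
$$
A matrix $M$ is \emph{$J$-unitary} if $M^*JM=J$, and $M^{ij}$ denote its
$N\times N$ blocks. Below, first $r>0$ and then $\tau$ are taken sufficiently
small, and $z=x+iy$.

\begin{Lemma}\label{Lem.matrix}
Let $M_n(z)$, $n\in\Z$, be analytic for $|z-\mu|<2r$ and $J$-unitary for real
$z$. Assume that $M_n=D+O(\tau)$ uniformly, and that
$\|M_n^{12}\|,\|M_n^{21}\|\le\delta_n$ with $(\delta_n)\in\ell^2$. Then every
product $T=M_{m+l}\cdots M_{m+1}$ satisfies
$$
 \int_{|x-\mu|<r/4}\log^+\|T(x+iy)^{\pm1}\|\,dx\le C(1+ly),\qquad 0<y<r/8,
$$
with $C$ independent of $m$, $l$ and $y$.
\end{Lemma}
\begin{proof}
We may take $m=0$ and $\delta_n\le1/2$. In the half-disc
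$B:=\{|z-\mu|\le r,\ y\ge0\}$ we have $D^*JD\le J-2cy$ with some $c>0$. The
matrix $M_n^*JM_n-D^*JD$ vanishes for $y=0$, and its $y$-derivative is
$O(\tau/r)$ by Cauchy's estimate. Hence $M_n^*JM_n\le J-cy$ in $B$. The
diagonal blocks of this inequality give
\begin{equation}\label{blocks}
 \|M_n^{11}\|^2\le1-cy+\delta_n^2,\qquad \|(M_n^{22})^{-1}\|\le1.
\end{equation}

Let $\binom{X_n}{Y_n}:=M_n\cdots M_1\binom{0}{1}$. Then
$Y_n^*Y_n\ge1+X_n^*X_n$, so $Z_n:=X_nY_n^{-1}$ is analytic near $B$ and
$\|Z_n\|<1$ in $B$. Moreover $Z_0=0$ and
$$
 Y_n=(M_n^{22}+M_n^{21}Z_{n-1})Y_{n-1},\qquad
 Z_n=(M_n^{11}Z_{n-1}+M_n^{12})(M_n^{22}+M_n^{21}Z_{n-1})^{-1}.
$$
By (\ref{blocks}), $\|Z_n\|\le(1-cy/2)\|Z_{n-1}\|+C\delta_n$. Thus the
$\ell^2$-norm of the sequence $\|Z_n\|$ is at most $C/y$. The function
$$
 u:=\log|\det Y_l|-\sum_{n=1}^l\log|\det M_n^{22}|
 =\sum_{n=1}^l\log\big|\det\big(1+(M_n^{22})^{-1}M_n^{21}Z_{n-1}\big)\big|
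$$
is harmonic near $B$, and $|u|\le C\sum\delta_n\|Z_{n-1}\|\le C/y$ in $B$.

For real $z$ we have $(M_n^{22})^*M_n^{22}=1+(M_n^{12})^*M_n^{12}$, so that
$\sum\log|\det M_n^{22}|\le N\sum\delta_n^2$. The relations $T^*JT=TJT^*=J$
show that no block of $T$ has norm larger than $\|Y_l\|$. All singular values
of $Y_l$ are at least $1$. Therefore
$1\le\|T^{-1}\|=\|T\|\le2|\det Y_l|$, and $\log\|T\|\le u+C$ on the diameter
of $B$.

Now write $u(\mu+ir/2)$ as the integral of $u$ against the harmonic measure of
$B$. The density of this measure is positive and continuous inside the
diameter. On the arc it is $O(y)$, by reflection, so the arc contributes a
bounded amount. We obtain
\begin{equation}\label{real}
 \int_{|x-\mu|<r/2}\log\|T(x)^{\pm1}\|\,dx\le C.
\end{equation}

Finally, $\log^+\|T^{\pm1}\|$ is subharmonic and at most $Cl$. Estimate it by
its boundary values in the half-disc of radius $r/2$. Seen from the points
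$x+iy$ of the statement, the arc has harmonic measure $O(y)$, while on the
diameter the harmonic measure is dominated by the Poisson kernel of the
half-plane. Integration in $x$ and (\ref{real}) complete the proof.
\end{proof}

For $\eta>0$, let $\cH_\eta^\pm$ and $\cH_\eta$ be the spaces of $\cK$-valued
sequences normed by $\|(e^{\pm\eta n}\psi_n)\|$ and
$\|\psi\|_\eta:=\|(e^{-\eta|n|}\psi_n)\|$, respectively. Thus
$\cH_\eta=\cH_\eta^++\cH_\eta^-$. The Bloch waves
$b_j(z):=(e^{in\theta_j(z)}u_j(z))_n$ are even and linearly independent.
Choose even, finitely supported $f_1,\dots,f_{2N}$ with
$\langle f_i,b_j(\mu)\rangle=\delta_{ij}$, and put
$F\psi:=(\langle f_i,\psi\rangle)_i\in\C^{2N}$.

\begin{Lemma}\label{Lem.transfer}
There is $\eta>0$ such that, for small $r$ and $\tau$, the following holds
uniformly in $|z-\mu|<2r$.
\begin{enumerate}
\item[(i)] $\|\psi\|_\eta\le C\big(\|(A-z)\psi\|_\eta+|F\psi|\big)$ for all
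$\psi\in\cH_\eta$.
\item[(ii)] $A-z$ has bounded inverses $G_\pm$ in $\cH_\eta^\pm$, and
$|F(G_+-G_-)F^*v|\ge c|v|$ for all $v\in\C^{2N}$, with $c>0$.
\item[(iii)] There are invertible matrices $T_n(z)$, $n\in\Z$, such that
$FS^n\psi=T_n(z)F\psi$ for all solutions $\psi\in\cH_\eta$ of $A\psi=z\psi$,
and
$$
 \int_{|x-\mu|<r/4}\log^+\|T_n(x+iy)^{-1}\|\,dx\le C(1+|n|y),\qquad 0<y<r/8.
$$
\end{enumerate}
\end{Lemma}
\begin{proof}
\emph{Step 1: the periodic operator.}
By the analytic Fredholm theorem, $(\hat A_0(\theta)-\mu)^{-1}$ is
meromorphic. Its real poles are the points $\theta_j(\mu)$, modulo $2\pi$.
They are simple, and the ranges of the residues are spanned by the
corresponding $u_j(\mu)$. Choose $\eta<\gamma/4$ such that there are no other
poles with $|\im\theta|\le3\eta$, and let $\nu\in\{\eta,2\eta,3\eta\}$. Then
$A_0-\mu$ has in $\cH_\nu^\pm$ the inverse
$$
 (G^0_\pm f)_n=\frac1{2\pi}\int_{\pm i\nu}^{2\pi\pm i\nu}
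 e^{in\theta}(\hat A_0(\theta)-\mu)^{-1}\sum_me^{-im\theta}f_m\,d\theta.
$$
Consequently $A_0-\mu$ is surjective in $\cH_\nu$. Let $\psi=\psi_++\psi_-$ be
in its kernel, with $\psi_\pm\in\cH_\nu^\pm$. Then $f:=(A_0-\mu)\psi_+$ lies
in $\cH_\nu^+\cap\cH_\nu^-$ and $\psi=(G_+^0-G_-^0)f$. By the residue theorem,
$\psi$ is a combination of the $b_j(\mu)$. Hence
$\psi\mapsto((A_0-\mu)\psi,F\psi)$ is an isomorphism of $\cH_\nu$ onto
$\cH_\nu\oplus\C^{2N}$.

Suppose that $F(G_+^0-G_-^0)F^*v=0$. By what we have just shown,
$G_+^0F^*v=G_-^0F^*v$, so this sequence decays exponentially at both ends.
Pairing its equation with $b_j(\mu)$ gives $v_j=0$. Thus (i) and (ii) hold for
$z=\mu$ and $W=0$. They persist for small $r$ and $\tau$, because $W$ has norm
$O(\tau)$ in all the weighted spaces.

\emph{Step 2: transfer matrices.}
Regard $b(z)=(b_1,\dots,b_{2N})$ as a map from $\C^{2N}$ to $\cH_\eta$, and put
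$F_z:=(Fb(z))^{-1}F$. Let $X$ be self-adjoint with $\sup_m|X|_m\le\tau$. By
Step~1 the problem
$$
 (A_0+X-z)\psi=f,\qquad F_z\psi=v
$$
has a unique solution $\psi=\Gamma(z,X)f+\Phi(z,X)v$ in each of the three
spaces $\cH_\nu$. The operators $\Gamma$ and $\Phi$ are uniformly bounded and
analytic in $z$, and $\Phi(z,0)=b(z)$. Let $\Pi$ be the projection onto
$\{n\ge0\}$. Define matrices $\mathcal M$ and $\mathcal J$, analytic in $z$,
by
\begin{align*}
 \mathcal M(z,X)&:=F_zS\Phi(z,X),\\
 \langle v',\mathcal J(z,X)v\rangle
 &:=\big\langle\Phi(\bar z,X)v',\,i[A_0+X,\Pi]\,\Phi(z,X)v\big\rangle.
\end{align*}
The second expression, the current, converges because the blocks of the
commutator are $O(e^{-\gamma(|m|+|n|)})$.

Let $M_n$ and $J_n$ be the values of $\mathcal M$ and $\mathcal J$ at
$X=S^nWS^{-n}$. If $\psi\in\cH_\eta$ and $A\psi=z\psi$, then $S^n\psi$ solves
the equation with this $X$, whence
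\begin{equation}\label{transfer}
 F_zS^{n+1}\psi=M_nF_zS^n\psi.
\end{equation}
The current of two solutions does not change if $\Pi$ is shifted by one site.
Indeed, the commutator of $A$ with the projection onto one site has zero
matrix element between them. So, for real $z$, $J_n$ is Hermitian and
\begin{equation}\label{current}
 M_n^*J_{n+1}M_n=J_n.
\end{equation}

Clearly $\mathcal M(z,0)=D(z)$. For real $z$, conservation of current forces
$\mathcal J(z,0)_{jl}=0$ unless $e^{i\theta_j}=e^{i\theta_l}$. In that case
summation gives
$\mathcal J(z,0)_{jl}=\langle u_j,\hat A_0'(\theta_j)u_l\rangle
=\langle u_j,u_l\rangle/\theta_j'$. Thus $\mathcal J(z,0)=J$.

\emph{Step 3: square-summable variation.}
Put $[X]:=\sup_me^{-\eta|m|}|X|_m$. By Schur's test, $X$ has norm $O([X])$
from $\cH_\eta$ to $\cH_{2\eta}$ and from $\cH_{2\eta}$ to $\cH_{3\eta}$. The
form of $[X,\Pi]$ on $\cH_{3\eta}$ is $O([X])$ as well. Omitting $z$, we have
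$\Phi(X)=\Phi(X')-\Gamma(X')(X-X')\Phi(X)$, and therefore
\begin{equation}\label{Lip}
 \|\mathcal M(X)-\mathcal M(X')\|+\|\mathcal J(X)-\mathcal J(X')\|
 \le C[X-X'].
\end{equation}
Iterating the same identity with $X'=X_\ev$, we get
$$
 \Phi(X)=\Phi(X_\ev)-\Gamma(X_\ev)X_\od\Phi(X_\ev)+O([X_\od]^2)
 \qquad\mbox{in }\cH_{3\eta}.
$$
Since $FR=F$, uniqueness shows that $\Phi(X_\ev)$ takes even values and that
$\Gamma(X_\ev)$ commutes with $R$. Hence the second term takes odd values, and
all terms linear in $X_\od$ drop out of $\mathcal M$ and $\mathcal J$:
\begin{equation}\label{parity}
 \|\mathcal M(X)-\mathcal M(X_\ev)\|+\|\mathcal J(X)-\mathcal J(X_\ev)\|
 \le C[X_\od]^2.
\end{equation}
If $(|X|_m)\in\ell^p$, then $n\mapsto[S^nXS^{-n}]$ belongs to $\ell^p$ too. By
(\ref{hyp}), (\ref{Lip}) and (\ref{parity}) we conclude that $M_n=D+O(\tau)$,
$J_n=J+O(\tau)$ and
\begin{equation}\label{variation}
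 \sum_n\sup_z\big(\|M_{n+1}-M_n\|+\|J_{n+1}-J_n\|\big)^2<\infty.
\end{equation}

\emph{Step 4: normal form.}
Let $U_n:=(JJ_n)^{1/2}$, defined by the binomial series. For real $z$ we have
$U_n^*=JU_nJ$, hence $U_n^*JU_n=J_n$. By (\ref{current}),
$\hat M_n:=U_{n+1}M_nU_n^{-1}$ is then $J$-unitary.

Let $P_n$ be the Riesz projection of $\hat M_n$ for the eigenvalues near
$\{e^{i\theta_j(\mu)}\}_{j\le N}$. It equals $P+O(\tau)$, where $P:=(1+J)/2$.
Eigenvalues $\lambda,\lambda'$ from the two different groups satisfy
$\bar\lambda\lambda'\ne1$. For real $z$ the two spectral subspaces are thus
$J$-orthogonal, that is, $P_n^*=JP_nJ$. The matrix
$$
 V_n:=\big(PP_n+(1-P)(1-P_n)\big)\big(1-(P_n-P)^2\big)^{-1/2}
$$
satisfies $V_nP_n=PV_n$, and its inverse is obtained by interchanging $P$ and
$P_n$ \cite[Sec.~I.4.6]{Kato}. So $V_n$ is $J$-unitary for real $z$, and
$V_n\hat M_nV_n^{-1}$ is block diagonal.

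All these matrices are analytic in $z$ and are uniformly Lipschitz functions
of $M_n$, $J_n$ and $J_{n+1}$. By (\ref{variation}), the matrices
$$
 V_{n+1}\hat M_nV_n^{-1}=(V_{n+1}V_n^{-1})(V_n\hat M_nV_n^{-1})
$$
satisfy the hypotheses of Lemma~\ref{Lem.matrix}. Since $U_n$, $V_n$, $Fb(z)$
and their inverses are uniformly bounded, (iii) follows from that lemma and
(\ref{transfer}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.abstract}]
We first bound the multiplicity from below. Let $z=x+i/l$, where
$|x-\mu|<r/4$ and $l$ is a large integer. For a unit vector $v\in\C^{2N}$ put
$\psi:=(A-z)^{-1}F^*v$. The sequences $\zeta_\pm:=\psi-G_\pm F^*v$ lie in
$\cH_\eta$ and solve $A\zeta_\pm=z\zeta_\pm$. By Lemma~\ref{Lem.transfer}(ii),
$|F\zeta_\pm|\ge c/2$ for at least one of the signs. For this sign,
Lemma~\ref{Lem.transfer}(iii) and the decay of $G_\pm F^*v$ at $\pm\infty$
give
$$
 \sum_{n=1}^l\|T_{\pm n}(z)^{-1}\|^{-2}
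 \le C\sum_{n=1}^l|FS^{\pm n}\zeta_\pm|^2\le C'\big(\|\psi\|^2+1\big).
$$
Let $\mathfrak m(z):=F(A-z)^{-1}F^*$, so that
$\langle v,\im\mathfrak m(z)v\rangle=\|\psi\|^2/l$. The inequality between
arithmetic and geometric means yields
$$
 \im\mathfrak m(x+i/l)+\frac1l\ \ge\ c'e^{-2\phi_l(x)},\qquad
 \phi_l(x):=\frac1l\sum_{|n|\le l}\log^+\|T_n(x+i/l)^{-1}\|.
$$
The integrals of $\phi_l$ over $|x-\mu|<r/4$ are bounded uniformly in $l$. By
Fatou's lemma, $\liminf\phi_l<\infty$ almost everywhere. Hence
$\im\mathfrak m(x+i0)$ has rank $2N$ for almost every such $x$.

For the upper bound, complete $f_1,\dots,f_{2N}$ to a total sequence of
finitely supported vectors. Fix $n\ge2N$ and a point $x$ near $\mu$ at which
the limit (\ref{rank}) exists for $A$. Let $f$ be a combination of
$f_1,\dots,f_n$ and $\psi_y:=\im(A-x-iy)^{-1}f$. By the spectral theorem,
$(A-x)\psi_y\to0$ in $\cH$ as $y\downarrow0$. If also $F\psi_y\to0$, then
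$\psi_y\to0$ in $\cH_\eta$ by Lemma~\ref{Lem.transfer}(i). So a vector
annihilated by the first $2N$ rows of (\ref{rank}) is annihilated by all of
them, and the rank is at most $2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.periodic}]
Adding the same constant to both operators, we may assume $V,V_0\ge1$. Then
$H(\mathbf c)^{-1}$ is unitarily equivalent to
$A(\mathbf c):=\rho^{1/2}L^{-1}\rho^{1/2}$ in $L^2(\cO)$, with $L$ as in
Lemma~\ref{Lem.CT}. For two triples $\mathbf c$ and $\tilde{\mathbf c}$ we
have
$$
 L^{-1}-\tilde L^{-1}=(\nabla L^{-1})^*(\tilde g-g)\nabla\tilde L^{-1}
 +L^{-1}(\tilde V-V)\tilde L^{-1}.
$$
The choice $\tilde{\mathbf c}=\mathbf c_0$ gives
$A(\mathbf c)-A(\mathbf c_0)\in\fL_0$. The choice
$\tilde{\mathbf c}=\mathbf c(\cdot+e_1)$ gives
$SA(\mathbf c)S^{-1}-A(\mathbf c)\in\fL^2$. Theorem~\ref{Thm.abstract} now
applies with $R=1$ and $I=(0,\infty)$.
\end{proof}

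\section{Conducting strips}\label{Sec.conducting}

For strips, the suprema over cells in Theorem~\ref{Thm.periodic} can be
replaced by integral norms. In addition, bending is odd under the reflection
$t\mapsto-t$ to first order, while only an even mode propagates below $E_2$.
This doubles the admissible exponent in the single-mode regime.

\begin{Theorem}\label{Thm.strip}
Let $\Omega$ be a strip with $K\in L^2(\Omega_0)$.
\begin{enumerate}
\item[(i)] If $k\in L^2(\R)$, then
$-\Delta_D^\Omega\sim-\Delta_D^{\Omega_0}$.
\item[(ii)] If $k\in L^4(\R)$, then
$-\Delta_D^\Omega\sim-\Delta_D^{\Omega_0}$ on $(E_1,E_2)$.
\end{enumerate}
\end{Theorem}

For ruled strips the hypothesis on $K$ means $\sigma\in L^4(\R)$. Apart from
$\inf h>0$, no smallness of the width or of the curvatures is required. The
theorem does not exclude embedded singular spectrum.

In the plane, the decay assumption can be replaced by information on the bound
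states. Results of this type for one-dimensional potentials are due to
Damanik, Killip and Remling \cite{DamK,DR}.

\begin{Corollary}\label{Cor.bound}
Let $\Omega$ be a planar strip whose spectrum below $E_1$ consists of discrete
eigenvalues $\lambda_j$, counted with multiplicity. If
$\sum_j(E_1-\lambda_j)^{1/2}<\infty$, then
$-\Delta_D^\Omega\sim-\Delta_D^{\Omega_0}$.
\end{Corollary}

Both statements rest on the following linearization. Put
$A_0:=(-\Delta_D^{\Omega_0})^{-1}$ and $B:=\nabla A_0$. For a Hermitian matrix
function $v$ and a real function $w$, let
$$
 \Lambda(v,w):=wA_0+A_0w-B^*vB.
$$

\begin{Lemma}\label{Lem.linear}
If $v,w\in L^p\cap L^\infty(\Omega_0)$ with $p=2$ or $p=4$, then
$\Lambda(v,w)\in\fL^p$. If, moreover, $g=1+v$ is uniformly positive and
$L=\nabla^*g\nabla$, then
$$
 (1+w)L^{-1}(1+w)-A_0-\Lambda(v,w)\in\fL^2.
$$
\end{Lemma}
\begin{proof}
By Lemma~\ref{Lem.CT} and local elliptic regularity in the flat strip, the
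blocks of $A_0$ decay exponentially as operators from $L^2$ to
$W^{2,2}\subset L^\infty$. Those of $B$ and $B^*$ do so as operators from
$L^2$ to $W^{1,2}\subset L^4$. Hence $wA_0\in\fL^p$, and
$qB,qB^*\in\fL^4$ for every $q\in L^4$. This proves the first claim for $p=4$.
For $p=2$ write $v=v_1^*v_2$ with $v_1,v_2\in L^4$, so that
$B^*vB=(v_1B)^*(v_2B)\in\fL^2$.

For the second claim we use $A_0=B^*B$ and the resolvent identity
$$
 L^{-1}=A_0-B^*vB+(vB)^*(\nabla L^{-1}\nabla^*)(vB).
$$
Every term of the difference in question is then a product of elements of
$\fL^\infty$ and of at least two factors among $vB$, $wB^*$ and their
adjoints. These factors belong to $\fL^4$.
\end{proof}

Together with Theorem~\ref{Thm.abstract} for $R=1$, the lemma shows that on
$\Omega_0$
\begin{equation}\label{L2}
 g-1,\ \rho-1\in L^2\qquad\Longrightarrow\qquad
 H(g,\rho,0)\sim-\Delta_D^{\Omega_0}.
\end{equation}

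\begin{proof}[Proof of Theorem~\ref{Thm.strip}]
We have $-\Delta_D^\Omega=H(g,\rho,0)$ with $g=\diag(h^{-1},h)$ and $\rho=h$.
By (\ref{Jacobi}), $|h-1+tk|\le C\int_{-a}^a|K(s,t')|\,dt'$, so
$h-1+tk\in L^2$. Thus (i) follows from (\ref{L2}).

If $k\in L^4$, then $g-1$ and $\rho^{1/2}-1$ differ from $v:=\diag(tk,-tk)$
and $w:=-tk/2$ by bounded square-integrable functions. By
Lemma~\ref{Lem.linear},
$$
 W:=\rho^{1/2}L^{-1}\rho^{1/2}-A_0\in\Lambda(v,w)+\fL^2,\qquad
 \Lambda(v,w)\in\fL^4.
$$
Let $R$ be the reflection $t\mapsto-t$. It anticommutes with $\Lambda(v,w)$,
whence $W_\ev\in\fL^2$ and $W_\od\in\fL^4$. Theorem~\ref{Thm.abstract} with
$I=(1/E_2,1/E_1)$ gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor.bound}]
Let $\phi\in C_0^\infty(\R)$ be real with $|\phi|\le1/a$. As in \cite{GJ}, we
deform the lowest transverse mode, taking $\psi=f(s)(1+t\phi(s))\chi_1(t)$
with $f\in W^{1,2}(\R)$. Integration by parts gives
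$$
 \int_{-a}^a\big(|\partial_t\psi|^2-E_1|\psi|^2\big)(1-tk)\,dt
 =(\phi^2-k\phi)|f|^2.
$$
Hence $\|\psi\|^2\le8\|f\|^2$ and
$$
 Q[\psi]-E_1\|\psi\|^2\le b\int_\R\big(|\dot f|^2+U|f|^2\big),\qquad
 U:=\dot\phi^2+(\phi^2-k\phi)/b,
$$
where $b>0$ depends only on $a$ and $\|k\|_\infty$. By the minimax principle,
the negative eigenvalues $-\nu_j$ of $-d^2/ds^2+U$ satisfy
$b\nu_j\le8(E_1-\lambda_j)$. For bounded, compactly supported $U$, the first
Zakharov--Faddeev trace formula \cite{ZF} implies
$-\int U\le4\sum\nu_j^{1/2}$. It follows that $\int k\phi$ is bounded as
$\phi$ runs over the test functions in a small ball of $W^{1,2}(\R)$. That is,
$k\in W^{-1,2}(\R)$.

Consequently $k_0:=(1-d^2/ds^2)^{-1}k$ lies in $W^{1,2}\cap W^{2,\infty}$, so
$k_0$ and $\dot k_0$ vanish at infinity. Put $\beta:=-\zeta\dot k_0$, where
$0\le\zeta\le1$, $|\dot\zeta|\le1$, and $\zeta$ vanishes on a large interval
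and equals $1$ near infinity. Then
$\dot\beta=\zeta(k-k_0)-\dot\zeta\dot k_0$. Hence $\beta$ and $k-\dot\beta$
belong to $L^2\cap L^\infty$, and $a\|\dot\beta\|_\infty<1$ if the interval is
large enough. The substitution $x=s-t\beta(s)$ is a bi-Lipschitz map of
$\Omega_0$ onto itself. It turns the metric into
$$
 \Big(\frac{1-tk}{1-t\dot\beta}\Big)^2(dx+\beta\,dt)^2+dt^2.
$$
This differs from the flat metric by square-integrable terms, so (\ref{L2})
applies.
\end{proof}

\section{Insulating strips}\label{Sec.insulating}

We finally show that each of the three exponents in Theorem~\ref{Thm.strip} is
the best possible.

\begin{Theorem}\label{Thm.sharp}
For every $a>0$ there are smooth embedded ruled strips, with $k$ and $\sigma$
vanishing at infinity and with essential spectrum $[E_1,\infty)$, of each of
the following kinds:
\begin{enumerate}
\item[(a)] planar, with $k\in L^p$ for all $p>2$ and
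$\spec_{\rm ac}(-\Delta_D^\Omega)=[E_1,E_2]$;
\item[(b)] planar, with $k\in L^p$ for all $p>4$ and
$\spec_{\rm ac}(-\Delta_D^\Omega)=\varnothing$;
\item[(c)] geodesic, with $K\in L^p$ for all $p>2$ and
$\spec_{\rm ac}(-\Delta_D^\Omega)=\varnothing$.
\end{enumerate}
The norms $\|k\|_\infty$ and $\|\sigma\|_\infty$ can be taken arbitrarily
small.
\end{Theorem}

By \cite[Thm.~1 and Cor.~1]{K}, the strip in (c) satisfies a Hardy inequality
and has spectrum $[E_1,\infty)$. The proof below shows that the spectral
measure is carried by a set of Hausdorff dimension zero, above $E_2$ in case
(a) and everywhere in cases (b) and (c). We do not decide between point and
singular continuous spectrum.

The strips are chains of weak Bragg mirrors, each of which stops all modes in
a narrow window of energies. The use of a sequence of barriers to exclude
absolutely continuous spectrum goes back to Simon and Spencer \cite{SS}. The
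task here is to build the barriers from curvature alone.

For $E\in(E_N,E_{N+1})$ put $p_{\pm j}:=\pm\sqrt{E-E_j}$, $1\le j\le N$. Let
$\cU$ be the set of all such $E$, with any $N\ge1$, for which
$\sum_{j=1}^Nn_jp_j\ne0$ whenever the $n_j$ are integers with
$0<\sum|n_j|\le4$. The functions $\sqrt{E-E_j}$ are analytic and linearly
independent, so $\cU$ is open and $[E_1,\infty)\setminus\cU$ is countable. Let
$\cQ_E$ be the operator from $W_0^{1,2}(\Omega_0)$ to its dual given by the
form $Q[\psi]-E\int h|\psi|^2$.

\begin{Lemma}\label{Lem.gap}
For each compact subset of $\cU$ there is a constant $C$ such that, for all
$E$ in this subset and $0<\eps<1/C$, the bound $\|\cQ_E^{-1}\|\le C/\eps$
holds for a smooth ruled strip of each of the following kinds:
\begin{enumerate}
\item[(a)] if $E>E_2$: planar, with $k$ and a primitive of $k$ bounded by
$C\eps$;
\item[(b)] if $E<E_2$: planar, with $k$ and a primitive of $k$ bounded by
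$C\sqrt\eps$;
\item[(c)] geodesic, with $\sigma^2\le C\eps$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Indices $\alpha,\beta$ run over $1,\dots,N,-1,\dots,-N$. With real numbers
$d_j$ to be chosen, put $\xi_{\pm j}:=\pm\sqrt{E-E_j+\eps d_j}$. In the three
cases we take, respectively,
$$
 k=\eps\sum_{\alpha+\beta\ \rm odd}c_{\alpha\beta}
 e^{i(\xi_\alpha-\xi_\beta)s},\qquad
 k=2\sqrt\eps\cos\xi_1s,\qquad
 \sigma^2=\eps\sum_{j=1}^N(3+2\cos2\xi_js),
$$
with real $c_{\alpha\beta}=c_{\beta\alpha}=c_{-\alpha,-\beta}$. All parameters
will depend continuously on $E\in\cU$, which makes the estimates locally
uniform.

Expand in the modes $\chi_j$ and take the Fourier transform in $s$. The flat
operator becomes multiplication by $\xi^2+E_j-E$. Write
$\langle m\rangle_{jl}:=\int m\chi_j\chi_l\,dt$. To first order, a term
$e^{i(\xi'-\xi)s}m(t)$ in $h-1$ couples $e^{i\xi s}\chi_l$ to
$e^{i\xi's}\chi_j$ with the amplitude
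\begin{multline}\label{amplitude}
 \int_{-a}^am\big(\dot\chi_j\dot\chi_l-(E+\xi\xi')\chi_j\chi_l\big)\,dt\\
 =\tfrac12\langle\ddot m\rangle_{jl}
 +\Big(\frac{E_j+E_l}2-E-\xi\xi'\Big)\langle m\rangle_{jl}.
\end{multline}
If both waves have energy $E$, the last bracket equals $-(\xi+\xi')^2/2$.

Fix a small $\varrho>0$. Let $P$ project onto the waves
$e^{i(\xi_\alpha+q)s}\chi_{|\alpha|}$ with $|q|<\varrho$, and identify its
range with $L^2((-\varrho,\varrho);\C^{2N})$. For small $\eps$, the
compression of $\cQ_E$ to the range of $1-P$ has a uniformly bounded inverse.
It therefore suffices to invert the Schur complement on the range of $P$.

Since $E\in\cU$, a non-zero difference $p_\alpha-p_\beta$ arises only from the
pairs $(\alpha,\beta)$ and $(-\beta,-\alpha)$. So for small $\varrho$ the
couplings of order $\eps$ preserve $q$. Up to an operator of norm
$O(\eps^{3/2})$, the Schur complement is thus multiplication by
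\begin{equation}\label{reduced}
 q\Theta+\eps Y+O\big(\varrho\,(|q|+\eps)\big),\qquad
 \Theta:=\diag(2p_\alpha),
\end{equation}
with a constant matrix $Y$ computed below. We shall arrange that $q\Theta+Y$
is invertible for all real $q$. By homogeneity and the invertibility of
$\Theta$, the least singular value of $q\Theta+\eps Y$ is then at least
$c(|q|+\eps)$. Choosing first $\varrho$ and then $\eps$ small proves the
lemma.

\emph{Case (c).} Here $m=t^2/2$, and (\ref{amplitude}) gives
$Y_{\alpha,-\alpha}=1/2$. The mean value of $\sigma^2$ contributes equally to
$Y_{jj}$ and $Y_{-j,-j}$, and we choose $d_j$ to cancel this contribution. All
other entries vanish. So $q\Theta+Y$ splits into $2\times2$ blocks with
determinants $-4p_j^2q^2-1/4$.

\emph{Case (b).} Here $N=1$ and $m=-t$. The term of order $\sqrt\eps$ couples
$\chi_1$ only to the modes $\chi_l$ with even $l$, for which $E_l>E$. The
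matrix $Y$ comes from $d_1$, from the term $t^2k^2$ in $h^{-1}$, and from
second-order transitions through these modes. Its two diagonal entries are
equal, and we make them zero by the choice of $d_1$. A transition from $p_1$
to $-p_1$ passes through momentum zero, so (\ref{amplitude}) yields
$$
 Y_{1,-1}=Y_{-1,1}=-p_1^2\langle t^2\rangle_{11}
 -\sum_{l\ \rm even}\Big(\frac{E_1+E_l}2-E\Big)^2
 \frac{\langle t\rangle_{1l}^2}{E_l-E}<0.
$$
Again $\det(q\Theta+Y)<0$.

\emph{Case (a).} Now $N\ge2$, $Y_{\alpha\alpha}=d_{|\alpha|}$, and
$$
 Y_{\alpha\beta}=c_{\alpha\beta}(p_\alpha+p_\beta)^2
 \langle t\rangle_{|\alpha||\beta|}\qquad\mbox{for odd }\alpha+\beta.
$$
The other entries vanish. The factor multiplying $c_{\alpha\beta}$ is
non-zero, since $|\langle t\rangle_{jl}|=16ajl/(\pi^2(j^2-l^2)^2)$ for odd
$j+l$. Hence, given any real symmetric tridiagonal $N\times N$ matrices
$C_\pm$ with a common diagonal, we can achieve
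$$
 |\Theta|^{-1/2}Y|\Theta|^{-1/2}=\frac12
 \begin{pmatrix}C_++C_-&C_+-C_-\\C_+-C_-&C_++C_-\end{pmatrix}.
$$
Passing to sums and differences of the components $j$ and $-j$, we see that
$\det(q\Theta+Y)$ is a non-zero multiple of $\det(C_+C_--q^2)$. So we need
$C_+C_-$ to have no eigenvalue in $[0,\infty)$. For $N=2$ take
$C_+=-C_-=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$, whose
product is $-1$. For $N=3$ take
$$
 C_+=\begin{pmatrix}1&1&0\\1&0&0\\0&0&-1\end{pmatrix},\qquad
 C_-=\begin{pmatrix}1&-1&0\\-1&0&2\\0&2&-1\end{pmatrix},
$$
whose product has the characteristic polynomial $\lambda^3+3$. Direct sums of
these two examples cover every $N\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.sharp}]
Let $\cU':=\cU\cap(E_2,\infty)$ in case (a), and $\cU':=\cU$ otherwise.
Exhaust $\cU'$ by increasing compact sets $\cU_m$. We construct even functions
$k$ and $\sigma$ in stages along the positive half-line. At stage $m$ we use a
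small number $\eps=\eps_m\le2^{-m}$. The positive constants $c_m$ and $C_m$
below do not depend on it.

Cover $\cU_m$ by at most $C_m/\eps$ intervals $\Delta$ of length $c_m\eps$
with centres in $\cU_m$. For each $\Delta$ take a strip provided by
Lemma~\ref{Lem.gap} at its centre. In cases (a) and (c) we use the
corresponding part of the lemma, and in case (b) we use part (a) or (b)
according to the energy. If $c_m$ is small, this strip satisfies
\begin{equation}\label{mirror}
 \|\cQ_E^{-1}\|\le C_m/\eps\qquad\mbox{for all }E\in\Delta.
\end{equation}
Copy its profile $k$ or $\sigma$ on a segment of length $\eps^{-1}\log^2\eps$,
and bring the profile smoothly to zero in the two adjacent unit intervals. In
the planar cases do this so that the integral of $k$ over the whole piece is
zero. The bound on the primitive allows it without changing the order of
magnitude of $k$. Place the pieces one after another, and denote the centre of
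each by $s_\Delta$.

Stage $m$ has length at most $C_m\eps^{-2}\log^2\eps$. On it,
$|k|\le C_m\eps$ in case (a), $k^2\le C_m\eps$ in case (b), and
$|K|\le C_m\eps$ in case (c). For small $\eps_m$, the integral over this stage
of the power $2+1/m$ of the respective function is at most $2^{-m}$. This
gives the stated integrability.

Likewise $k$, $\sigma$ and $\int_0^sk$ are uniformly small and tend to zero.
In the planar cases the Fermi coordinate map thus has differential close to
the identity on the convex set $\Omega_0$, so it is injective. In case (c) the
strip is swept out by a segment rotating about a perpendicular straight line,
so it is embedded too. Since $h\to1$ at infinity, the difference
$\rho^{1/2}L^{-1}\rho^{1/2}-A_0$ of Section~\ref{Sec.conducting} lies in
$\fL_0$ and has compact blocks. It is therefore compact, and the essential
spectrum is $[E_1,\infty)$.

It remains to show that the spectrum in $\cU'$ is singular. Put
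$H:=-\Delta_D^\Omega$ and $\langle s\rangle:=(1+s^2)^{1/2}$. In two dimensions
$H^{-1}$ maps $L^2$ to $L^\infty$, so $\langle s\rangle^{-1}H^{-1}$ is
Hilbert--Schmidt. By the theorem on expansion in generalized eigenfunctions
\cite{PSW}, for spectrally almost every $E$ there is then $\psi\ne0$ with
$\langle s\rangle^{-1}\psi\in L^2$ and $\psi=EH^{-1}\psi$. By
Lemma~\ref{Lem.CT}, $\langle s\rangle^{-1}\psi\in W_0^{1,2}(\Omega_0)$ and
$\psi$ is a weak solution of $H\psi=E\psi$. We normalize
$\langle s\rangle^{-1}\psi$ in $W_0^{1,2}(\Omega_0)$.

Let $E\in\cU'$ be such an energy. For all large $m$ it lies in an interval
$\Delta$ of stage $m$. We may assume that this stage is contained in
$\{|s|<\eps^{-3}\}$. Let $\zeta(s)$ be a cut-off function supported in the
segment belonging to $\Delta$ and equal to $1$ at distance at least $1$ from
its ends. Let $\varphi$ be $c_m\eps$ times the distance to the complement of
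the segment. If $c_m$ is small, conjugation by $e^\varphi$ at most doubles the
bound (\ref{mirror}). As $\cQ_E(\zeta\psi)$ is supported where $\varphi\le1$,
we get $\|e^\varphi\zeta\psi\|_{W^{1,2}}\le C_m\eps^{-4}$. The same applies to
the reflected segment. Hence, for $\eps_m$ chosen small enough,
$$
 \|\psi\|_{W^{1,2}(\{|s\mp s_\Delta|<1\})}
 \le C_m\eps^{-4}e^{-c_m(\log^2\eps)/2}\le\eps^{m+1}.
$$

Now cut $\psi$ off in the two regions $\{|s\mp s_\Delta|<1\}$. The resulting
function belongs to the form domain of the Dirichlet Laplacian $H_\Delta$ of
the box $\{|s|<s_\Delta+1\}$. Its norm is bounded below as $m\to\infty$, and
it solves the eigenvalue equation with an error $O(\eps^{m+1})$ in $W^{-1,2}$.
So, for all large $m$, $E$ is within $\eps^m$ of an eigenvalue of $H_\Delta$.

By comparison with a flat rectangle, $H_\Delta$ has at most $C_m\eps^{-3}$
eigenvalues below $1+\max\cU_m$. Taking all $\Delta$ of stage $m$ together, we
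obtain at most $C_m\eps_m^{-4}\le\eps_m^{-5}$ intervals of length $2\eps_m^m$.
They do not depend on $E$ or $\psi$, and their union contains $E$ for all
large $m$. The set of such $E$ has Hausdorff dimension zero. Thus there is no
absolutely continuous spectrum in $\cU'$, which proves (b) and (c). In case
(a) we have $k\in L^4$, and Theorem~\ref{Thm.strip}(ii) shows that the
absolutely continuous spectrum is exactly $[E_1,E_2]$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BY} S.~Becker and M.~Yang, \emph{Lenses make many points: Pure point
spectrum disproves Simon's $L^2$ conjecture}, arXiv:2610.31637.
\bibitem{BKR} Ph.~Briet, H.~Kova\v{r}\'{\i}k and G.~Raikov, \emph{Scattering
in twisted waveguides}, J. Funct. Anal. \textbf{266} (2014), 1--35.
\bibitem{DamK} D.~Damanik and R.~Killip, \emph{Half-line Schr\"odinger
operators with no bound states}, Acta Math. \textbf{193} (2004), 31--72.
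\bibitem{DR} D.~Damanik and C.~Remling, \emph{Schr\"odinger operators with
many bound states}, Duke Math. J. \textbf{136} (2007), 51--80.
\bibitem{DK} P.~Deift and R.~Killip, \emph{On the absolutely continuous
spectrum of one-dimensional Schr\"odinger operators with square summable
potentials}, Comm. Math. Phys. \textbf{203} (1999), 341--347.
\bibitem{Den} S.~A. Denisov, \emph{On a conjecture by Y.~Last}, J. Approx.
Theory \textbf{158} (2009), 194--213.
\bibitem{DenKis} S.~A. Denisov and A.~Kiselev, \emph{Spectral properties of
Schr\"odinger operators with decaying potentials}, Proc. Sympos. Pure Math.
\textbf{76}, Part~2, Amer. Math. Soc., 2007.
\bibitem{DE} P.~Duclos and P.~Exner, \emph{Curvature-induced bound states in
quantum waveguides in two and three dimensions}, Rev. Math. Phys. \textbf{7}
(1995), 73--102.
\bibitem{EKK} T.~Ekholm, H.~Kova\v{r}\'{\i}k and D.~Krej\v{c}i\v{r}\'{\i}k,
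\emph{A Hardy inequality in twisted waveguides}, Arch. Ration. Mech. Anal.
\textbf{188} (2008), 245--264.
\bibitem{ES} P.~Exner and P.~\v{S}eba, \emph{Bound states in curved quantum
waveguides}, J. Math. Phys. \textbf{30} (1989), 2574--2580.
\bibitem{GJ} J.~Goldstone and R.~L. Jaffe, \emph{Bound states in twisting
tubes}, Phys. Rev. B \textbf{45} (1992), 14100--14107.
\bibitem{KS} U.~Kaluzhny and M.~Shamis, \emph{Preservation of absolutely
continuous spectrum of periodic Jacobi operators under perturbations of
square-summable variation}, Constr. Approx. \textbf{35} (2012), 89--105.
\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators},
2nd ed., Springer, 1976.
\bibitem{Killip} R.~Killip, \emph{Perturbations of one-dimensional
Schr\"odinger operators preserving the absolutely continuous spectrum}, Int.
Math. Res. Not. (2002), 2029--2061.
\bibitem{Kirch} K.~Kirchg\"assner, \emph{Wave-solutions of reversible systems
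and applications}, J. Differential Equations \textbf{45} (1982), 113--127.
\bibitem{KK} M.~Kolb and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{The Brownian
traveller on manifolds}, J. Spectr. Theory \textbf{4} (2014), 235--281.
\bibitem{K} D.~Krej\v{c}i\v{r}\'{\i}k, \emph{Hardy inequalities in strips on
ruled surfaces}, J. Inequal. Appl. (2006), Art. 46409; arXiv:math/0511257.
\bibitem{survey} D.~Krej\v{c}i\v{r}\'{\i}k, \emph{Spectral geometry: old
questions and new answers}, arXiv:2609.28602.
\bibitem{KT} D.~Krej\v{c}i\v{r}\'{\i}k and R.~Tiedra de Aldecoa, \emph{The
nature of the essential spectrum in curved quantum waveguides}, J. Phys. A
\textbf{37} (2004), 5449--5466.
\bibitem{LNS} A.~Laptev, S.~Naboko and O.~Safronov, \emph{Absolutely
continuous spectrum of Schr\"odinger operators with slowly decaying and
oscillating potentials}, Comm. Math. Phys. \textbf{253} (2005), 611--631.
\bibitem{MV} S.~Molchanov and B.~Vainberg, \emph{Schr\"odinger operators with
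matrix potentials. Transition from the absolutely continuous to the singular
spectrum}, J. Funct. Anal. \textbf{215} (2004), 111--129.
\bibitem{NP} S.~A. Nazarov and B.~A. Plamenevsky, \emph{Elliptic problems in
domains with piecewise smooth boundaries}, de Gruyter, 1994.
\bibitem{PSW} T.~Poerschke, G.~Stolz and J.~Weidmann, \emph{Expansions in
generalized eigenfunctions of selfadjoint operators}, Math. Z. \textbf{202}
(1989), 397--408.
\bibitem{SS} B.~Simon and T.~Spencer, \emph{Trace class perturbations and the
absence of absolutely continuous spectra}, Comm. Math. Phys. \textbf{125}
(1989), 113--125.
\bibitem{ZF} V.~E. Zakharov and L.~D. Faddeev, \emph{Korteweg--de Vries
equation: a completely integrable Hamiltonian system}, Funct. Anal. Appl.
\textbf{5} (1971), 280--287.
\end{thebibliography}
}
\end{document}
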